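\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\E}{\mathbf E}
\newcommand\ol[1]{\overline{#1}}
\newcommand\seq{\mathfrak a}
\newcommand\emptysq{[\,\text{-}\, , \,\text{-}\,]}

\begin{document}
\title{On the orthogonality of Foulkes characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short, elementary proof is given of Miller's orthogonality relations for
the Foulkes characters of the symmetric groups and the full monomial groups.
The relations are read off from the characteristic polynomial of a
permutation, with no use of the character theory of wreath products.
\end{abstract}
\maketitle
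\thispagestyle{empty}

\section{Introduction}
For $\pi\in S_n$, write $\ell(\pi)$ for the number of cycles of $\pi$.
The characters $\phi_0,\ldots,\phi_{n-1}$ that Foulkes \cite{Foulkes}
obtained from ribbon diagrams take the values
\begin{equation}\label{A values}
  \phi_i(\pi)=\sum_{j=0}^{i}(-1)^{i-j}\binom{n+1}{i-j}(j+1)^{\ell(\pi)};
\end{equation}
see \cite{DF,M1}. Their analogues $\phi_0,\ldots,\phi_n$ for the full
monomial group $G(r,1,n)$, $r>1$, were constructed by Miller, who showed
\cite[Thm.~5]{M1} that
\begin{equation}\label{B values}
  \phi_i(x)=\sum_{j=0}^{i}(-1)^{i-j}\binom{n+1}{i-j}(rj+1)^{\ell(x)},
  \qquad \ell(x)=\dim\ker(x-1).
\end{equation}
These two formulas are all that we shall need to know about the $\phi_i$'s.
For either group $G$, put $C_i=\{x\in G\mid \ell(x)=i\}$, and let
$\CF_\ell(G)$ be the space of complex functions $\vartheta$ that take a
single value $\vartheta(C_i)$ on each $C_i$.

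The main result of \cite{M3}, stated there as Theorems 2.3 and 3.11, is that
the $\phi_i$'s are an orthonormal basis of $\CF_\ell(G)$ for an inner product
defined by multiplying random elements of $G$. For $S_n$, one multiplies two
$n$-cycles. For $G(r,1,n)$, one mixes five different random products, with
weights that depend on $r$.

Miller's proof expands the inner product over the irreducible characters. For
$S_n$, it rests on the values of all these characters at an $n$-cycle, and on
the known multiplicities of the hook characters in the $\phi_i$'s. For
$G(r,1,n)$, it uses the characteristic map for wreath products, a generating
function from \cite{M2}, a hook-content formula for $r$-tuples of partitions,
and the Murnaghan--Nakayama rule of Ariki and Koike \cite{AK}, and it ends with
two tables of character sums. Zhao \cite{Zhao} has since reproved several other
properties of the $\phi_i$'s by Schur--Weyl duality, and he mentions the inner
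product as something that remains to be understood by that method.

We prove both theorems in full without this machinery. Let $F_X$ be the
generating function $\sum_i\phi_iX^i$. Let $\bar w$ be the permutation
underlying $w\in G$, and let $U$ be the standard $(n-1)$-dimensional
representation of $S_n$. Take $x$ at random from $G$, and take $\sigma$ at
random from a conjugacy class lying over the $n$-cycles. We show that
\begin{equation}\label{master}
  \E\,F_X(x)F_Y(\sigma wx)=(1+\kappa XY)\det(1-XY\bar w\mid U),
\end{equation}
where $\kappa$ is $r-1$ if the nonzero entries of $\sigma w$ have product $1$,
and is $-1$ otherwise. For $S_n$ we have $r=1$ and $\kappa=0$. Orthogonality is
visible in \eqref{master}, because the right side depends only on the product
$XY$, and the normalization comes down to adding a few polynomials.

In Section~\ref{Sect A} we obtain \eqref{master} for $S_n$ from a calculation
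with a single vector. In Section~\ref{Sect B} we pass to $G(r,1,n)$ by
averaging over the nonzero entries of a monomial matrix, one cycle at a time.

Several of the ingredients have a history. The identity \eqref{master} is a
closed form for the character sums of \cite[Prop.~3.8]{M3}, and
Proposition~\ref{scalar} is a direct proof of two classical facts about hook
representations; compare \cite[Prop.~3.12]{FH} and \cite[Eq.~(1.2)]{M3}.
Treating $n$-cycles by means of $\det(1-X\pi\mid U)$ and exterior powers is an
idea taken from Zagier \cite{Z1,Z2}. The factorization \eqref{Jucys} is due to
Jucys \cite{Jucys}, and it is applied to factorizations of long cycles in
\cite{BBGMPS}, for example. Finally, Lewis and Morales \cite{LM} count
factorizations of a Coxeter element of $G(r,1,n)$ by a combinatorial reduction
to $S_n$, and Proposition~\ref{colors} is in the spirit of their argument.

\section{Type A}\label{Sect A}
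Random elements are always independent, and uniformly distributed on the sets
from which they are taken. We work with the formal power series
\[
  f_X(\pi)=(1-X)^{n+1}\sum_{j\geq 0}(j+1)^{\ell(\pi)}X^j,\qquad \pi\in S_n.
\]
By \eqref{A values}, the coefficient of $X^i$ in $f_X$ is $\phi_i$ for
$0\leq i\leq n-1$. The later coefficients are zero, but we shall not need this.

\subsection{Exterior powers}
Let $U$ be spanned by $e_1,\ldots,e_n$ subject to the single relation
$e_1+\ldots+e_n=0$, with $S_n$ permuting the $e_i$'s. Let $\epsilon_k(\pi)$ be
the trace of $\pi$ on $\Lambda^kU$, and put $D_X(\pi)=\det(1-X\pi\mid U)$.
Since $U$ is $\mathbb C^n$ modulo a fixed line, a permutation with cycle
lengths $\lambda_1,\lambda_2,\ldots$ has
\begin{equation}\label{D}
  D_X(\pi)=\sum_{k=0}^{n-1}(-X)^k\epsilon_k(\pi)
  =\frac{\prod_i(1-X^{\lambda_i})}{1-X}.
\end{equation}
In particular,
\begin{equation}\label{D1}
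  D_1(\pi)=\begin{cases} n&\text{if $\pi$ is an $n$-cycle,}\\
  0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{scalar}
Let $0\leq k\leq n-1$. Every central element of $\mathbb C[S_n]$ acts on
$\Lambda^kU$ by a scalar. For $\frac1{n!}\sum_{\pi}q^{\ell(\pi)}\pi$, the scalar
is $\binom{q+n-1-k}{n}$.
\end{proposition}

\begin{proof}
Put $m=n-k$ and $v=e_{m+1}\wedge\ldots\wedge e_n\neq0$. The translates of $v$
are, up to sign, all the wedges of $k$ distinct $e_i$'s, so they span
$\Lambda^kU$. We shall twice use the relation
\begin{equation}\label{relation}
  e_1+\ldots+e_m=-(e_{m+1}+\ldots+e_n).
\end{equation}

Let $P$ be the average of the elements of $S_m$, so that $Pv=v$. A wedge with
two indices $\leq m$ is negated by a transposition in $S_m$, and is therefore
killed by $P$. In a wedge with just one index $\leq m$, the operator $P$ replaces
that factor by $(e_1+\ldots+e_m)/m$, and by \eqref{relation} the result is a
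multiple of $v$. Thus $P$ has image $\mathbb Cv$. If $z$ is central, then
$zv=Pzv$ is a multiple of $v$, and $z$ acts by the same scalar on every
translate of $v$.

A permutation in $S_i$ arises from one in $S_{i-1}$ either by making $i$ a new
cycle, or by inserting $i$ after some $j<i$, that is, by multiplying by
$(j\;i)$. So
\begin{equation}\label{Jucys}
  \sum_{\pi\in S_n}q^{\ell(\pi)}\pi=(q+J_1)(q+J_2)\ldots(q+J_n),
  \qquad J_i=\sum_{j<i}(j\;i).
\end{equation}
If $i\leq m$, then $J_iv=(i-1)v$. If $i>m$, then each $(j\;i)$ with $m<j<i$
negates $v$, and so does $\sum_{j\leq m}(j\;i)$ by \eqref{relation}, which gives
$J_iv=-(i-m)v$. Hence \eqref{Jucys} multiplies $v$ by
\[
  q(q+1)\ldots(q+m-1)\cdot(q-1)\ldots(q-k)=n!\binom{q+n-1-k}{n}.\qedhere
\]
\end{proof}

\subsection{The inner product}
We first make two observations that apply both to $G=S_n$ and to
$G=G(r,1,n)$. Let $\vartheta,\psi\in\CF_\ell(G)$, and let $x,y$ be random
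elements of $G$. For any $g\in G$,
\begin{equation}\label{count}
  \frac1{|G|}\sum_{i,j}\vartheta(C_i)\psi(C_j)\,|gC_i\cap C_j|
  =\E\,\vartheta(x)\psi(gx).
\end{equation}
Next, fix $w\in G$ and take $\sigma$ at random from a class $K$. Since
$\ell(g^{-1})=\ell(g)$, the substitution $y=(\sigma wx)^{-1}$ gives
\begin{equation}\label{substitution}
  \E\,\vartheta(x)\psi(\sigma wx)=\E\,\vartheta(x)\psi(y)\,d_K(wxy),
\end{equation}
where $d_K(g)$ is $|G|/|K|$ if $g^{-1}\in K$, and is $0$ otherwise.

\begin{proposition}\label{A master}
Fix $w\in S_n$. For random $x,y\in S_n$ and a random $n$-cycle~$\sigma$,
\begin{equation}\label{A master eq}
  \E\,f_X(x)f_Y(\sigma wx)=\E\,f_X(x)f_Y(y)D_1(wxy)=D_{XY}(w).
\end{equation}
\end{proposition}

\begin{proof}
The first equality is \eqref{substitution}, because $d_{C_1}=D_1$ by
\eqref{D1}. By Proposition~\ref{scalar}, the element $\E\,f_X(x)x$ acts on
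$\Lambda^kU$ by
\[
  (1-X)^{n+1}\sum_{j\geq0}\binom{j+n-k}{n}X^j=X^k.
\]
Hence $\E\,f_X(x)f_Y(y)\epsilon_k(wxy)=(XY)^k\epsilon_k(w)$. Multiply by
$(-1)^k$ and sum over $k$.
\end{proof}

\begin{definition}[Miller]
With $\sigma$ and $\tau$ random $n$-cycles, set
\[
  [\vartheta,\psi]=\frac1{n!}\sum_{i,j=1}^n
  \vartheta(C_i)\ol{\psi(C_j)}\,\E|\sigma C_i\cap\tau C_j|,
  \qquad\vartheta,\psi\in\CF_\ell(S_n).
\]
\end{definition}

Forms such as this one will be applied to power series coefficient by
coefficient. All of our coefficients are real, so the complex conjugation can be
ignored.

\begin{theorem}[Miller]\label{A theorem}
The form $\emptysq$ is an inner product on $\CF_\ell(S_n)$, and
$\phi_0,\ldots,\phi_{n-1}$ is an orthonormal basis for it.
\end{theorem}

\begin{proof}
We have $|\sigma C_i\cap\tau C_j|=|\tau^{-1}\sigma C_i\cap C_j|$, and
$\tau^{-1}$ is a random $n$-cycle. So by \eqref{count}, by
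\eqref{A master eq} with $w=\sigma$, and by \eqref{D},
\[
  [f_X,f_Y]=\E\,D_{XY}(\sigma)=1+XY+\ldots+(XY)^{n-1}.
\]
Thus $[\phi_i,\phi_j]=\delta_{ij}$. Since $\CF_\ell(S_n)$ has dimension $n$,
the $\phi_i$'s are a basis, and the form is Hermitian and positive definite.
\end{proof}

\section{Type B and the remaining monomial groups}\label{Sect B}
Now let $r>1$, let $\zeta$ be a primitive $r$-th root of unity, and let
$G_n=G(r,1,n)$ be the group of $n$-by-$n$ monomial matrices with nonzero entries
in $Z=\langle\zeta\rangle$. For $x\in G_n$, write $\bar x\in S_n$ for the
underlying permutation and $c(x)\in Z$ for the product of the nonzero entries.
Both $x\mapsto\bar x$ and $x\mapsto c(x)$ are homomorphisms.

The \emph{color} of a cycle of $\bar x$ is the product of the nonzero entries of
$x$ in the columns indexed by that cycle. So $c(x)$ is the product of the colors,
and $\ell(x)$ is the number of cycles of color $1$. The conjugacy classes of
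$G_n$ are the sets $K_{(\lambda^0,\ldots,\lambda^{r-1})}$ of elements whose
cycles of color $\zeta^j$ have as their lengths the parts of $\lambda^j$, for
each $j$.

By \eqref{B values}, for $0\leq i\leq n$ the character $\phi_i$ of $G_n$ is the
coefficient of $X^i$ in
\[
  F_X(x)=(1-X)^{n+1}\sum_{j\geq0}(rj+1)^{\ell(x)}X^j.
\]

\subsection{Reduction to type A}

\begin{proposition}\label{colors}
Fix $\pi\in S_n$, and take $x$ at random from the elements of $G_n$ with
$\bar x=\pi$. Then
\[
  \E\,F_X(x)c(x)^a=\begin{cases}f_X(\pi)&\text{if $a=0$,}\\
  Xf_X(\pi)&\text{if $1\leq a\leq r-1$.}\end{cases}
\]
\end{proposition}

\begin{proof}
The colors of the cycles are independent and uniform on $Z$. A cycle of color
$z$ contributes to $(rj+1)^{\ell(x)}c(x)^a$ the factor $z^a+rj\delta_{z,1}$,
whose mean is $\delta_{a,0}+j$. So
\[
  \E\,(rj+1)^{\ell(x)}c(x)^a=(j+\delta_{a,0})^{\ell(\pi)}.
\]
Multiply by $(1-X)^{n+1}X^j$ and sum over $j$. When $a\neq0$, the term $j=0$
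vanishes because $\ell(\pi)\geq1$, and shifting the index produces the
factor~$X$.
\end{proof}

\begin{proposition}\label{B master}
Fix $w\in G_n$ and $z\in Z$, and let $K$ be the class of elements that consist
of a single cycle of color $z$. For random $x\in G_n$ and $\sigma\in K$,
\[
  \E\,F_X(x)F_Y(\sigma wx)=(1+\kappa XY)D_{XY}(\bar w),\qquad
  \kappa=\begin{cases}r-1&\text{if $zc(w)=1$,}\\
  -1&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
We have $|G_n|/|K|=nr$, and $g^{-1}\in K$ exactly when $\bar g$ is an $n$-cycle
and $zc(g)=1$. So $d_K(g)=D_1(\bar g)\sum_{a=0}^{r-1}(zc(g))^a$, and
\eqref{substitution} turns the left side into
\[
  \sum_{a=0}^{r-1}(zc(w))^a\;
  \E\,F_X(x)c(x)^a\,F_Y(y)c(y)^a\,D_1(\bar w\bar x\bar y).
\]
Average first with $\bar x$ and $\bar y$ held fixed. By
Proposition~\ref{colors} and \eqref{A master eq}, the expectation is
$D_{XY}(\bar w)$ for $a=0$, and is $XYD_{XY}(\bar w)$ for every other $a$.
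Finally, $\sum_{a=1}^{r-1}(zc(w))^a=\kappa$.
\end{proof}

\subsection{Orthogonality relations}

\begin{definition}[Miller]\label{B def}
Given a sequence $\seq=(K_1,\ldots,K_m)$ of classes of $G_n$, take $g_i$ at
random from $K_i$, and for $\vartheta,\psi\in\CF_\ell(G_n)$ set
\[
  [\vartheta,\psi]_\seq=\frac1{|G_n|}\sum_{i,j=0}^n
  \vartheta(C_i)\ol{\psi(C_j)}\,\E|g_1\ldots g_mC_i\cap C_j|.
\]
Omitting final empty partitions, let
\[
  A=K_{((n))},\quad A'=K_{(\emptyset,(n))},\quad
  B=K_{((n-1,1))},\quad B'=K_{((n-1),(1))},
\]
the last two for $n\geq2$ only, and let
\begin{gather*}
  \seq_1=(A,A),\qquad\seq_2=(A,A'),\qquad\seq_3=(A,B'),\\
  \seq_4=(A,A,B,B),\qquad\seq_5=(A,A,B',B).
\end{gather*}
Define $[\vartheta,\psi]=\sum_sp_s[\vartheta,\psi]_{\seq_s}$, where the weights
are
\begin{align*}
  (p_1,p_2)&=\left(\tfrac2r,\ \tfrac{r-2}r\right)&&\text{if $n=1$,}\\
  (p_1,\ldots,p_5)&=\left(\tfrac1r,\ \tfrac{r-2}{2r},\ \tfrac14,\
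  \tfrac1{2r},\ \tfrac{r-2}{4r}\right)&&\text{if $n\geq2$.}
\end{align*}
\end{definition}

\begin{theorem}[Miller]\label{B theorem}
The form $\emptysq$ is an inner product on $\CF_\ell(G_n)$, and
$\phi_0,\ldots,\phi_n$ is an orthonormal basis for it.
\end{theorem}

\begin{proof}
Put $T=XY$ and $Q=1+T+\ldots+T^{n-1}$. Each of the five sequences begins with
$A$, so by \eqref{count} and Proposition~\ref{B master} with
$w=g_2\ldots g_m$,
\[
  [F_X,F_Y]_{\seq_s}=(1+\kappa T)\,\E\,D_T(\bar w).
\]
For $s=1,4$ we have $c(w)=1$ and $\kappa=r-1$. For $s=2,3,5$ we have
$c(w)=\zeta$ and $\kappa=-1$. We claim that
\[
  \E\,D_T(\bar w)=\begin{cases}
  Q&\text{if $s=1,2$,}\\
  1-T^{n-1}&\text{if $s=3$,}\\
  1+T^{n-1}&\text{if $s=4,5$.}\end{cases}
\]
The first two cases are instances of \eqref{D}. In the third, $\E\,\bar g_4$ is
central in $\mathbb C[S_n]$, so it acts on $\Lambda^kU$ by a scalar. For
$0<k<n-1$ this scalar is zero, since $D_T(\bar g_4)=1-T^{n-1}$ shows that
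$\epsilon_k(\bar g_4)=0$. Only the terms $k=0$ and $k=n-1$ of
$\E\,D_T(\bar w)$ remain. As $\epsilon_{n-1}$ is the sign character, and
$\bar w=\bar g_2\bar g_3\bar g_4$ has the sign $(-1)^{n-1}$ of an $n$-cycle, the
claim follows.

The ratios $p_1:p_2$ and $p_4:p_5$ are just what is needed to eliminate $r$:
\[
  \tfrac2r\bigl(1+(r-1)T\bigr)+\tfrac{r-2}r(1-T)=1+T.
\]
For $n=1$, this says that $[F_X,F_Y]=1+T$. For $n\geq2$, it gives
\begin{align*}
  [F_X,F_Y]
  &=\tfrac12(1+T)Q+\tfrac14(1-T)(1-T^{n-1})+\tfrac14(1+T)(1+T^{n-1})\\
  &=\tfrac12(1+T)Q+\tfrac12(1+T^n)\\
  &=1+T+\ldots+T^n.
\end{align*}
Thus $[\phi_i,\phi_j]=\delta_{ij}$ for $0\leq i,j\leq n$. Since
$\CF_\ell(G_n)$ has dimension $n+1$, the $\phi_i$'s are a basis, and the form is
Hermitian and positive definite.
\end{proof}

\subsection{}
Two companion results of \cite{M3} come at no extra cost. The systems
\eqref{A values} and \eqref{B values} are unitriangular, so
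Theorems~\ref{A theorem} and~\ref{B theorem} identify the $\phi_i$'s with the
Gram--Schmidt orthonormalization of $1^\ell,(r+1)^\ell,(2r+1)^\ell,\ldots$, where
$r=1$ for $S_n$. And for $w=1$ and $z\neq1$, the right side of
Proposition~\ref{B master} is $(1-XY)^n$. Since $|\sigma C_u\cap C_v|$ depends
only on the class of $\sigma$, we recover \cite[Prop.~3.13]{M3}: if
$\sigma\in G_n$ is a single cycle whose color is not $1$, then
\[
  \frac1{|G_n|}\sum_{u,v=0}^n\phi_i(C_u)\phi_j(C_v)\,|\sigma C_u\cap C_v|
  =(-1)^i\binom ni\delta_{ij}.
\]

\end{document}
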